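\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\tikzset{int/.style={circle,draw,fill,inner sep=1.4pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Short cycles in M. Kontsevich's graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphs with tadpoles or multiple edges are known to be superfluous in M.~Kontsevich's graph complexes. We study the defect caused by discarding all graphs with a cycle of length at most $k$. For every $k$ we identify it with the homology of an explicit complex. For $k\geq 5$ we show that its dimension in large loop order $g$ lies between $(cg/\log^{(\rho)}g)^g$ and $(Cg/\log^{(\rho+1)}g)^g$, where $\rho=\lfloor (k-3)/2\rfloor$ and $\log^{(\rho)}$ is the iterated logarithm. The defect ceases to be $(o(g))^g$ at $k=2\log^*g+O(1)$.
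\end{abstract}

\maketitle

\section{Introduction}

The graph complexes $\GC_n$ of M. Kontsevich \cite{K93} are spanned by connected graphs with at least trivalent vertices, and the differential splits vertices. Their cohomology has been computed only in low loop orders \cite{W11}, and the number of generators grows factorially with the loop order. One would therefore like to know which graphs are really needed. The following ones may be discarded without changing the cohomology.
\begin{itemize}
\item Graphs with a tadpole \cite[Proposition 3.4]{grt}.
\item Graphs with a multiple edge, other than the graph $\Theta$ with two vertices and three edges. This is a theorem of T. Willwacher and M. \v Zivkovi\'c \cite[Theorem 2]{WZ}.
\item Simple graphs that can be disconnected by removing one vertex \cite{CGV} or two vertices \cite{Wtri}.
\end{itemize}
The first two statements say that cycles of length $1$ and $2$ are not needed. In this paper we treat cycles of arbitrary length.

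Let $\GC_n^{>k}\subset \GC_n$ be the subcomplex spanned by the graphs of girth greater than $k$, that is, without cycles of length at most $k$. A subscript $g$ denotes the part of loop order $g$. We define the \emph{defect}
\[
E_k(g):=\dim H\big(\GC_{n,g}/\GC_{n,g}^{>k}\big).
\]
It is the sum of the dimensions of the kernel and the cokernel of
\begin{equation}\label{equ:map}
H(\GC_{n,g}^{>k})\to H(\GC_{n,g}).
\end{equation}
By the results above $E_2(g)=0$ for $g\geq 3$. For $k\geq 3$ a correction term is unavoidable, since the tetrahedron represents a non-trivial class.

Our first result describes this term. Mark a set of closed trails of length at most $k$ in a graph, and imagine a polygon glued in along each of them. We call the marking \emph{tight} if all vertices of the resulting $2$-complex have connected links. Tightly marked graphs span a complex $P_k$, whose differential contracts an edge or removes a polygon, see section \ref{sec:marked}.

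\begin{thm}\label{thm:model}
For all $n$ and all $k\geq 1$, the dual of $\GC_n/\GC_n^{>k}$ is quasi-isomorphic to $P_k$ in each loop order. The complex $P_2$ is acyclic in loop orders $g\geq 3$.
\end{thm}

The case $k=2$ is the theorem of \cite{WZ}, together with the omission of tadpoles. Our second result gives the size of the correction term. Put $L_0(g)=g$ and $L_{i+1}(g)=\max(1,\log L_i(g))$, and let $\log^*g$ be the least $i$ with $L_i(g)=1$.

\begin{thm}\label{thm:size}
There are absolute constants $c,C,g_0>0$ with the following property. Let $n$ be arbitrary, $g\geq 2$, $k\geq 3$ and $\rho=\lfloor (k-3)/2\rfloor$. Then
\begin{equation}\label{equ:upper}
E_k(g)\leq \left(\frac{Cg}{L_{\rho+1}(g)}\right)^g .
\end{equation}
If $g\geq g_0$ and $5\leq k\leq \frac1{20}\log g$, then
\begin{equation}\label{equ:lower}
E_k(g)\geq \dim\ker\big(H(\GC_{n,g}^{>k})\to H(\GC_{n,g})\big)\geq \left(\frac{cg}{L_{\rho}(g)}\right)^g .
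\end{equation}
\end{thm}

The classes in \eqref{equ:lower} are given by explicit cocycles. The upper limit on $k$ is optimal up to the constant, since $\GC_{n,g}^{>k}=0$ for $k\geq 2\log_2 g+2$ by the Moore bound.

These estimates should be compared with the Euler characteristics. A generating function from which they can be computed was found in \cite{WZ}. M. Borinsky \cite[Theorems 1.1 and 1.4]{Bor} later showed that for all $n$, as $g\to\infty$ through even integers,
\begin{equation}\label{equ:bor}
|\chi(\GC_{n,g})|\sim \sqrt{8\pi}\,g^{-3/2}\left(\frac{g}{2\pi e}\right)^g .
\end{equation}
One might expect that short cycles are negligible on the scale $g^g$ up to lengths of order $\log g$. This is false, and the threshold is much lower.

\begin{cor}\label{cor:threshold}
\begin{enumerate}
\item Let $k=k(g)$ satisfy $3\leq k\leq\frac1{20}\log g$. Then $E_k(g)=(o(g))^g$ if and only if $2\log^*g-k\to\infty$.
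\item There is an absolute constant $A$ such that $E_k(g)\leq 2^{-g}|\chi(\GC_{n,g})|$ whenever $g$ is even and $3\leq k\leq 2\log^*g-A$. In this range the kernel and the cokernel of \eqref{equ:map} thus have dimension at most $2^{-g}\dim H(\GC_{n,g})$, and \eqref{equ:bor} also holds for $\GC_{n,g}^{>k}$.
\end{enumerate}
\end{cor}

\begin{rem}
The two bounds in Theorem \ref{thm:size} differ by one iteration of the logarithm, and we do not close this gap. We prove no lower bound for $k=3,4$. We also do not know whether the cokernel of \eqref{equ:map} alone stays small beyond the threshold.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:complexes} fixes conventions and introduces marked graphs. Theorem \ref{thm:model} is shown in section \ref{sec:tight}. The two bounds of Theorem \ref{thm:size} are shown in sections \ref{sec:upper} and \ref{sec:lower}, and Corollary \ref{cor:threshold} is derived at the end.

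\section{Graph complexes}\label{sec:complexes}

\subsection{Graphs and differentials}
We work over a field $\K$ of characteristic zero. Graphs may have tadpoles and multiple edges, which count as cycles of length $1$ and $2$. A graph is \emph{admissible} if it is connected and all vertices are at least trivalent. In loop order $g$ it then has fewer than $2g$ vertices and fewer than $3g$ edges.

An orientation of a graph $\Gamma$ with edge set $E$ is a generator of $\det(\Z^E)\otimes\det(H_1(\Gamma;\Z))^{\otimes n}$. This is equivalent to the convention of \cite{WZ}, see \cite{CV}. The space $\GC_{n,g}$ is spanned by oriented admissible graphs of loop order $g$, modulo isomorphisms and with opposite orientations differing by a sign. We grade it by the number of edges, which is the usual degree up to a shift.

A \emph{split} of $\Gamma$ is a partition of the half-edges at one vertex into two sets of size at least $2$. To perform the split is to separate the two sets by a new edge, which is placed first in the orientation. The differential $\delta$ is the sum over all splits. It does not decrease the girth.

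The dual complex is spanned by the same graphs, and its differential contracts the edges that are not tadpoles. The dual of $\GC_n/\GC_n^{>k}$ is the subcomplex $B_k$ spanned by the graphs of girth at most $k$. We fix $n$ and $g$ and mostly drop them from the notation. All filtrations below are finite, and taking coinvariants of a finite group commutes with homology.

\subsection{Marked graphs}\label{sec:marked}
A \emph{short trail} is a closed walk of length between $1$ and $k$ that uses no edge twice, up to rotation and reversal. Each of its edges lies on a cycle of length at most $k$. A \emph{corner} of the trail is a pair of half-edges through which it enters and then leaves a vertex.

Contracting an edge $e$ maps short trails of $\Gamma$ to short trails of $\Gamma/e$. This map is injective: one recovers a trail by inserting $e$ between consecutive half-edges that lie at different ends of $e$.

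Let $M_k$ be spanned by the pairs $(\Gamma,T)$, where $\Gamma$ is an oriented admissible graph and $T$ is a non-empty set of short trails, ordered up to sign. The degree is the number of edges plus $|T|-1$. The differential is the signed sum of all edge contractions and all removals of one trail, where pairs with $T=\emptyset$ are set to zero. An edge or vertex is \emph{marked} if it lies on a trail in $T$. This is an analog of the Taylor resolution of a monomial ideal.

\begin{lemma}\label{lem:taylor}
The map $M_k\to B_k$ that sends $(\Gamma,T)$ to $\Gamma$ if $|T|=1$, and to zero otherwise, is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Filter by the number of edges. For each $\Gamma$ of girth at most $k$, the associated graded map is obtained by taking coinvariants from the augmentation of the simplex spanned by the short trails of $\Gamma$. This simplex is non-empty.
\end{proof}

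The \emph{link} of a vertex of $(\Gamma,T)$ is the graph whose vertices are the half-edges there and whose edges are the corners of the trails in $T$. The pair is \emph{tight} if all links are connected.

The non-tight pairs span a subcomplex. Indeed, a disconnected link stays disconnected when a trail is removed. If an edge at that vertex is contracted, then a component of the link not containing the edge becomes a proper component of the new link. We define $P_k$ as the quotient of $M_k$ by this subcomplex.

\section{Only tight markings contribute}\label{sec:tight}

\subsection{The proof of the first part of Theorem \ref{thm:model}}
By Lemma \ref{lem:taylor} it suffices to show that the non-tight pairs span an acyclic complex. Filter it by $|T|$ plus the number of marked edges. The associated graded differential only contracts unmarked edges. It does not change the datum $K$ consisting of the marked edges and the trails. The associated graded complex is hence a sum of complexes $(C_K)_{\Aut K}$, where $C_K$ is spanned by the non-tight pairs whose datum is identified with $K$.

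Call a component of a link a \emph{cluster} if it contains a corner. Clusters have at least two half-edges and are determined by $K$. A cluster is \emph{full} if it contains all half-edges of its vertex. The differential of $C_K$ preserves the set of full clusters, so $C_K$ splits according to this set. If all clusters are full, then the pair is tight, because $\Gamma$ is connected. On each summand we can therefore fix a cluster $\sigma$ that is not full.

Write the summand as $X\oplus Y$. Here $X$ is spanned by the pairs in which the vertex of $\sigma$ has exactly one half-edge outside $\sigma$, and $Y$ by those in which it has at least two. Then $Y$ is a subcomplex. In $X$ the extra half-edge belongs to an unmarked edge that is not a tadpole, and the component $X\to Y$ of the differential contracts this edge. It is an isomorphism, whose inverse splits $\sigma$ off its vertex. So the summand is the cone of an isomorphism. \qed

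\subsection{The case of multiple edges}
We now show the second part of Theorem \ref{thm:model}. Let $J(m)$ be the complex spanned by the connected simple graphs on $m$ labelled vertices, with odd edges. The differential deletes an edge, and disconnected graphs are set to zero. The homology of $J(m)$ is that of the partition lattice, which is the $S_m$-module $\Lie(m)\otimes\mathrm{sgn}$ \cite{BBLSW,St}. A free Lie algebra on one even or odd generator vanishes in weights $\geq3$. Therefore
\begin{equation}\label{equ:lie}
(J(m)\otimes\epsilon)_{S_m}\text{ is acyclic for $m\geq3$ and every character $\epsilon$ of $S_m$.}
\end{equation}

Let $k=2$ and $g\geq 3$. A corner joins either two half-edges of tadpoles, or two half-edges of parallel edges that are not tadpoles. So a tight pair has either two vertices and $g+1$ parallel edges, or one vertex and $g$ tadpoles. After filtering by the number of vertices we may treat the two cases separately.

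In the first case the tight markings form the complex $J(g+1)$, and \eqref{equ:lie} applies.

In the second case the trails of length $2$ in $T$ define a graph on the set of tadpoles. Consider the complex of all $T$ for which this graph is connected. It is acyclic, since a fixed trail of length $1$ can be freely added or removed. Such a $T$ fails to be tight exactly if it has no trail of length $1$ and the link has two components, each containing one half of every tadpole. The non-tight $T$ thus span one copy of $J(g)$ for each such bipartition of the half-edges. The automorphisms of the graph permute these copies transitively, and the stabilizer of a copy contains $S_g$. By \eqref{equ:lie} the coinvariants of this subcomplex are acyclic, and hence so are those of the tight quotient. \qed

\section{Bounding the defect from above}\label{sec:upper}

From now on $c$ and $C$ denote positive absolute constants that may change from line to line.

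\subsection{Reduction to a counting problem}
An edge is \emph{short} if it lies on a cycle of length at most $k$, and \emph{long} otherwise. Let $\cU_k(g)$ be the set of isomorphism classes of admissible graphs of loop order $g$ whose long edges form a forest.

\begin{prop}\label{prop:reduce}
We have $E_k(g)\leq 64^g\,|\cU_k(g)|$.
\end{prop}

Let $\Gr(p)$ be spanned by the graphs with $p$ labelled external vertices of any valence and with internal vertices of valence at least $3$, such that every component contains an external vertex. Orientations are defined using homology relative to the external vertices. The differential contracts the non-tadpole edges that have an internal end. The next lemma is due to Kontsevich \cite{K99} and Lambrechts--Voli\'c \cite{LV}. We repeat the argument because we allow tadpoles and multiple edges.

\begin{lemma}\label{lem:forests}
The homology of $\Gr(p)$ is spanned by the classes of forests without internal vertices.
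\end{lemma}
\begin{proof}
We have $\Gr(0)=\K$. For $p\geq1$ let $x$ be the last external vertex. The graphs in which $x$ is isolated, or is univalent with an external neighbor, span a subcomplex. It is a sum of $p$ copies of $\Gr(p-1)$, up to shifts. The quotient is spanned by the graphs in which $x$ is univalent with an internal neighbor, and by those in which $x$ has valence at least $2$. Contracting the edge at $x$ is a bijection from the former to the latter. So the quotient is the cone of an isomorphism, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
By Lemma \ref{lem:taylor} we have $E_k(g)=\dim H(M_k)$. Filter $M_k$ by the number of marked edges plus the number of marked vertices. The associated graded differential preserves the marked subgraph $\gamma$. Up to a sign character, the associated graded complex is
\[
\bigoplus_\gamma \big(D_\gamma\otimes \Gr_\gamma\big)_{\Aut\gamma}.
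\]
Here $D_\gamma$ is spanned by the sets of short trails of $\gamma$ that cover all its edges. The complex $\Gr_\gamma\subset\Gr(p)$, where $p$ is the number of vertices of $\gamma$, is spanned by the graphs whose union with $\gamma$ is admissible of loop order $g$. It is a direct summand, since the differential preserves connectivity, the loop order and the set of isolated external vertices. By Lemma \ref{lem:forests}, $H(\Gr_\gamma)$ is an equivariant quotient of the span of the forests in $\Gr_\gamma$ without internal vertices.

For sets of edges $S'\subset S$ of $\gamma$, let $D(S',S)$ be the complex of possibly empty sets of short trails whose union contains $S'$ and lies in $S$. Then $D(\emptyset,S)$ is the augmented chain complex of a possibly empty simplex, so its homology has dimension at most $1$. For $e\in S\setminus S'$ there is an exact sequence
\[
0\to D(S',S\setminus e)\to D(S',S)\to D(S'\cup e,S)\to 0 .
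\]
By induction $\dim H(D(S',S))\leq 2^{|S'|}$. In particular $\dim H(D_\gamma)\leq 8^g$.

So $E_k(g)$ is at most $8^g$ times the number of isomorphism classes of pairs $(\Gamma,\gamma)$ in which $\gamma$ is a union of short trails and the other edges of $\Gamma$ form a forest. Such a $\Gamma$ lies in $\cU_k(g)$, and it leaves at most $8^g$ choices for $\gamma$.
\end{proof}

\subsection{Counting the graphs}
Since $\cU_k(g)\subset\cU_{k+1}(g)$, the bound \eqref{equ:upper} follows from Proposition \ref{prop:reduce} and the case $r=\rho+1$ of the following statement.

\begin{prop}\label{prop:count}
For $r\geq 1$ and $k=2r+2$ we have $|\cU_k(g)|\leq (Cg/L_r(g))^g$.
\end{prop}
\begin{proof}
Consider a connected graph with at most $2g$ vertices and loop order $h\leq g$. Choose a spanning tree, and direct the $h$ remaining edges, which we call chords. The \emph{frame} consists of the tree and the numbers $s(x)$ and $t(x)$ of chords starting and ending at each vertex $x$. There are at most $C^g$ frames up to isomorphism, and each belongs to at most
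\begin{equation}\label{equ:frame}
h!\Big/\prod_x t(x)!
\end{equation}
graphs. In particular there are at most $C^gg^h$ such graphs. This proves the claim if $L:=L_r(g)<40$.

Let $L\geq 40$, so that $g=\exp^{(r)}(L)$, where $\exp^{(r)}$ is the $r$-fold iterate. Put
\[
y=L/10,\qquad \lambda=\log(y/4)\geq 0,\qquad \Delta=\exp^{(r)}(y).
\]
The ratios $R_i=\exp^{(i)}(L)/\exp^{(i)}(y)$ satisfy $R_0=10$ and $R_{i+1}\geq e^{R_i-1}\geq R_i+4$. So $R_{r-1}\geq 4r+6=2k+2$. Since $\log\Delta\geq y=4e^\lambda$, we get
\begin{equation}\label{equ:Delta}
\Delta^{k+1}\leq g^{1/2},\qquad \log g\geq 2k\lambda(\lambda+1).
\end{equation}
We have to show that $|\cU_k(g)|\leq C^gg^ge^{-\lambda g}$.

Let $\Gamma\in\cU_k(g)$. Let $U_0$ be the set of vertices of valence greater than $\Delta$. Let $U_i$ be the set of vertices that can be reached from $U_0$ along at most $i$ edges, none of which is a bridge. Put $\nu_i=|U_i|$ and $\kappa_i=g-b_1(\Gamma-U_i)$, where $\Gamma-U_i$ is obtained by deleting the vertices in $U_i$. We claim that
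\begin{equation}\label{equ:growth}
\nu_0\leq 6g/\Delta,\qquad \nu_{i+1}\leq 3\nu_i+2\kappa_i .
\end{equation}
The first inequality is clear. For the second we may assume $U_i\neq\emptyset$. Let $d_Z\geq1$ be the number of edges leaving a component $Z$ of $\Gamma-U_i$. Collapsing all these components gives a graph of loop order $\kappa_i$, so $\sum_Z(d_Z-1)\leq\kappa_i+\nu_i$. If $d_Z=1$, the edge leaving $Z$ is a bridge. Hence $\nu_{i+1}-\nu_i\leq\sum_{d_Z\geq2}d_Z\leq 2(\kappa_i+\nu_i)$, as claimed.

\emph{Case 1: $b_1(\Gamma-U_r)\leq g/(\lambda+1)$.}
Choose the spanning tree so that it contains a maximal forest of $\Gamma-U_i$ for each $i\leq r$. Then exactly $\kappa_i$ chords meet $U_i$. Direct each chord that meets $U_r$ towards an end lying in $U_i$ with $i$ least possible. Then $\sum_{x\in U_i}t(x)=\kappa_i$.

Define numbers $a_i$ and $z_i$ by descending induction:
\[
a_r=\lambda,\quad z_r=e^\lambda,\qquad a_i=a_{i+1}+2z_{i+1},\quad z_i=e^{a_i}+3z_{i+1}.
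\]
As $e^{a_{i+1}}\leq z_{i+1}$, we have $z_i\leq z_{i+1}(e^{2z_{i+1}}+3)$. Also $4z(e^{2z}+3)\leq e^{4z}$ for $z\geq1$. So $4z_i\leq\exp(4z_{i+1})$, and therefore $4z_0\leq\Delta$.

Put $a(x)=a_i$ if $i\leq r$ is least with $x\in U_i$, and $a(x)=0$ for $x\notin U_r$. Using \eqref{equ:growth} we find
\begin{align*}
\sum_x a(x)t(x)&=\lambda\kappa_r+\sum_{i<r}2z_{i+1}\kappa_i,\\
\sum_x e^{a(x)}&\leq 2g+\sum_{i\leq r}e^{a_i}\nu_i
=2g+z_0\nu_0+\sum_{i<r}z_{i+1}(\nu_{i+1}-3\nu_i)
\leq 4g+\sum_{i<r}2z_{i+1}\kappa_i .
\end{align*}
For all $a$ we have $\log t!\geq at-e^a$. Hence
\[
\sum_x\log t(x)!\geq\lambda\kappa_r-4g\geq\lambda g-5g .
\]
By \eqref{equ:frame}, at most $C^gg^ge^{-\lambda g}$ graphs have a frame with this property.

\emph{Case 2: $b_1(\Gamma-U_r)>g/(\lambda+1)$.}
The long edges form a forest, so $\Gamma-U_r$ contains more than $g/(\lambda+1)$ short edges of $\Gamma$. If a cycle of length at most $2r+2$ meets $U_0$, then all its edges meet $U_r$. So our short edges lie on cycles of length at most $k$ that avoid $U_0$.

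Put $m=\lceil g/(k(\lambda+1))\rceil$. We can successively choose such edges $f_1,\dots,f_m$ and such cycles $Z_j\ni f_j$, with $f_j\notin Z_1\cup\dots\cup Z_{j-1}$. Deleting $f_m,\dots,f_1$ in this order leaves a connected graph $\Gamma'$ of loop order $g-m$. There are at most $C^gg^{g-m}$ possibilities for $\Gamma'$ together with the $2m$ loose half-edges and a choice of the initial half of each $f_j$.

Fix a numbering of the half-edges at each vertex. For each $f_j$, record the numbers of the half-edges along which the path $Z_j\setminus f_j$ leaves its vertices, starting at the initial vertex of $f_j$. Then record the number of the other half of $f_j$. This is a sequence of at most $k$ numbers not exceeding $\Delta$.

These sequences determine $\Gamma$, even without the order of the $f_j$. Indeed, $Z_j\setminus f_j$ lies in $\Gamma'\cup f_1\cup\dots\cup f_{j-1}$. As long as an edge is missing, the path of some missing edge can therefore be followed, and that edge can be restored. By \eqref{equ:Delta} the number of graphs in this case is at most
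\[
C^gg^{g-m}\Delta^{(k+1)m}\leq C^gg^{g-m/2}\leq C^gg^ge^{-\lambda g}. \qedhere
\]
\end{proof}

\section{Bounding the defect from below}\label{sec:lower}

\subsection{A family of cocycles}\label{sec:cocycles}
Let $\Gamma$ be an oriented admissible graph of girth exactly $k$. We call its cycles of length $k$ \emph{faces}, and we assume that the marking by all faces is tight. A split \emph{cuts} a face if it separates the two half-edges of one of its corners. By tightness every split $s$ cuts some face. Choose one such face and call it $F(s)$.

A \emph{splitting} of $\Gamma$ is obtained by replacing the vertices by trees with at least trivalent vertices. It is the same as a set of pairwise compatible splits, one for each new edge. A face lifts to a cycle in the splitting, and the lift contains exactly those new edges whose splits cut the face.

Let $R$ be the exterior algebra with one generator $\theta_s$ for each split, modulo the relations $\theta_s\theta_{s'}=0$ for incompatible $s$ and $s'$. Send a monomial to the corresponding splitting, with the new edges placed first in the given order. This defines a map $R\to\GC_n$ that takes left multiplication by $\sum_s\theta_s$ to $\delta$. Put
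\[
\omega_F=\sum_{F(s)=F}\theta_s ,
\]
and let $x_\Gamma\in\GC_n$ be the image of the product $\prod_F\omega_F$ over all faces, in some order.

\begin{lemma}\label{lem:cocycle}
The element $x_\Gamma$ is a cocycle of $\GC_n^{>k}$, and it is exact in $\GC_n$.
\end{lemma}
\begin{proof}
We have $\sum_s\theta_s=\sum_F\omega_F$ and $\omega_F^2=0$. So $x_\Gamma$ is the coboundary of the image of the product with the first factor left out. A cycle in a term of $x_\Gamma$ projects to a closed trail of $\Gamma$. That trail has length greater than $k$ unless it is a face $F$. In the latter case the cycle also contains the new edge contributed by $\omega_F$.
\end{proof}

We detect these classes in the way the wheel classes are usually detected. Suppose that every edge of a graph $\Gamma^+$ lies on a cycle of length $k+1$. Then all contractions $\Gamma^+/e$ have girth at most $k$. Therefore
\begin{equation}\label{equ:closed}
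\text{the coefficient of $\Gamma^+$ vanishes on }\delta\,\GC_n^{>k}.
\end{equation}

\subsection{The construction of the graphs}
Let $g$ be larger than a suitable absolute constant, and let $5\leq k\leq\frac1{20}\log g$. Then $\rho\geq1$, and $k$ is $2\rho+3$ or $2\rho+4$. We write $L_i=L_i(g)$ and $\tau=\log^*g$. All estimates are uniform in $k$.

\emph{Colors.}
Write $g=3N+1-Q$ with $Q\in\{5,6,7\}$, and $N=aQ+b(Q-1)$ with $3\leq b\leq 9$. Put $W=(1,\dots,Q)$ and $W'=(1,\dots,Q-1)$. Let $(c_i)_{i\in\Z/N}$ be the cyclic word
\[
(W')^{b-1}\,W\,W'\,W^{a-1}.
\]
It has the following properties.
\begin{enumerate}
\item[(C1)] Any four consecutive colors are distinct.
\item[(C2)] If $c_i=c_j$, then $c_{i-1}\neq c_{j+1}$.
\item[(C3)] No non-trivial dihedral symmetry of $\Z/N$ preserves the partition into colors.
\end{enumerate}
For (C3), note that $Q$ is the unique least frequent color. The gaps between its occurrences have length $Q$, except for two adjacent longer gaps of different lengths.

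\emph{The rim.}
Take a cycle with vertices $u_i$, $i\in\Z/N$. For each $i$ add three loose half-edges of color $c_i$, called \emph{legs}: $l_i^-$ at $u_{i-1}$, $l_i^0$ at $u_i$ and $l_i^+$ at $u_{i+1}$. The legs $l_i^0$ are the \emph{central ends}. If $k$ is odd, the legs $l_i^\pm$ are the \emph{lateral ends}.

If $k$ is even, join $l_i^-$ to a new trivalent vertex, called a \emph{midpoint}, with two further loose half-edges $p_i$ and $q_i$. The midpoint and these half-edges have color $c_i$. In this case the lateral ends are the $p_i$.

\emph{The trees.}
Put $\beta_i=\lceil 2L_i\rceil\leq 3L_i$. For each color and each of the two kinds of ends, take as many new loose half-edges, called \emph{sockets}, as there are such ends. Divide them into groups, of sizes between $\beta_\rho$ and $2\beta_\rho$ for the central kind, and between $3\beta_\rho$ and $6\beta_\rho$ for the lateral kind. Each group is attached to one vertex, a \emph{leaf}, which has depth $\rho$.

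For $i=\rho-1,\dots,1$, divide the vertices of depth $i+1$ of each color and kind into groups of sizes between $\beta_i$ and $2\beta_i$, and give each group a common parent of depth $i$. The resulting trees are the \emph{branches}. Finally join the roots of all branches of one color to a new vertex, the \emph{hub} of that color. We obtain a forest $\Phi$ with $Q$ components.

We have $\prod_{i=1}^\rho 2\beta_i\leq(6\log g)^\tau4^\rho\leq g^{1/10}$. So all the groupings exist, and the hubs have valence at least $g^{1/2}$. All other vertices have valence at most $19\log g$. The number $\nu_i$ of vertices of depth $i\geq1$ satisfies
\begin{equation}\label{equ:levels}
\nu_i\leq\frac{3N}{\beta_i\cdots\beta_\rho}\leq\frac{3N}{2^{\rho-i+1}L_i}.
\end{equation}

\emph{Connecting the branches.}
For each color choose an auxiliary tree on the set of its branches. We require that every edge joins a central to a lateral branch, and that no branch has more edges than sockets. To obtain it, take an alternating path through all branches of the less numerous kind, and attach each remaining branch to a branch of that kind with a free socket.

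For each auxiliary edge choose an index $i$ of its color, so that all chosen indices are at least $k+2$ apart. There is room for this, since $\nu_1(k+8)\leq N/4$. Join $l_i^0$ to a socket of the central branch of that edge. Join $l_i^-$ (for $k$ odd) or $p_i$ (for $k$ even) to a socket of the lateral branch.

Everything chosen so far is now fixed. Let $\Gamma_0$ be the resulting graph with the hubs deleted. It has girth greater than $k$. Indeed, it becomes a forest if we delete all rim edges other than the $u_{i-1}u_i$ with $i$ chosen. So every cycle contains a whole stretch of the rim between two of these edges.

\emph{The matchings.}
For each color and kind, match the remaining ends bijectively with the remaining sockets. If $k$ is even, also match the legs $l_i^+$ of each color bijectively with the $q_j$ of that color. The result is an admissible graph $\Gamma$ of loop order $3N+1-Q=g$. Let $\cX$ be the set of those systems of matchings for which $\Gamma$ with its hubs deleted has girth greater than $k$. We write $\Gamma\in\cX$.

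\subsection{The faces}
Let $\Gamma\in\cX$. Let $F_i^\pm$ be the closed walk formed by the rim edge $u_iu_{i\pm1}$, the legs $l_i^0$ and $l_i^\pm$, and the two paths leading from these legs up to the hub of color $c_i$. It has length $k$. The two paths lie in different branches, since otherwise there would be a shorter cycle avoiding the hubs. So $F_i^\pm$ is a cycle.

\begin{lemma}\label{lem:faces}
The graph $\Gamma$ has girth $k$, its faces are the $2N$ cycles $F_i^\pm$, and they form a tight marking.
\end{lemma}
\begin{proof}
A cycle of length at most $k$ must meet a hub. On both sides of a hub it descends to a leaf and leaves it through a socket. If it met two hubs, its length would be at least $4\rho+4>k$. So it meets one hub, say of color $c$.

Let $X_c$ be the set of vertices that carry an end of color $c$. By (C1) each of them carries only one. The cycle consists of $2\rho+2$ edges and a path joining two distinct vertices of $X_c$. This path has length $1$ if $k$ is odd, and length at most $2$ if $k$ is even.

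For $k$ odd the path is a rim edge $u_iu_{i+1}$. By (C1), the only colors present at both of its ends are $c_i$ and $c_{i+1}$. We get $F_i^+$ or $F_{i+1}^-$.

For $k$ even, $X_c$ consists of the $u_i$ with $c_i=c$ and of the midpoints of color $c$. No two of these are adjacent, so the path has a middle vertex. It is not a leaf, since the leaves adjacent to the ends of the path have already been used. It is not a midpoint, by (C2). So it is a rim vertex $u_j$. By (C1), the path then joins $u_{j\pm1}$ to the adjacent midpoint of color $c_{j\pm1}$. We again get one of the listed cycles.

It remains to check the links. At a midpoint or a vertex of a branch, every downward half-edge forms a corner with the upward one. The link of a hub contains the auxiliary tree. If $e_i^-$ and $e_i^+$ are the rim half-edges at $u_i$ towards $u_{i-1}$ and $u_{i+1}$, then the link of $u_i$ is the path
\begin{equation}\label{equ:link}
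l_{i-1}^+\;\text{---}\;e_i^-\;\text{---}\;l_i^0\;\text{---}\;e_i^+\;\text{---}\;l_{i+1}^-,
\end{equation}
whose edges come from $F_{i-1}^+$, $F_i^-$, $F_i^+$ and $F_{i+1}^-$.
\end{proof}

By \eqref{equ:link}, exactly two splits at $u_i$ cut only one face. They cut $F_i^-$ and $F_i^+$ respectively. Let $\Gamma^+$ be obtained by performing all these $2N$ splits:
\[
\begin{tikzpicture}[baseline=1ex,scale=.9]
\node[int] (u) at (0,0) {};
\node[below] at (u) {$\scriptstyle u_i$};
\draw (-1.2,0) -- (1.2,0);
\draw (u) -- (-.8,.7) node[above] {$\scriptstyle l_{i-1}^+$};
\draw (u) -- (0,.7) node[above] {$\scriptstyle l_i^0$};
\draw (u) -- (.8,.7) node[above] {$\scriptstyle l_{i+1}^-$};
\end{tikzpicture}
\qquad\longmapsto\qquad
\begin{tikzpicture}[baseline=1ex,scale=.9]
\node[int] (a) at (-.9,0) {};
\node[int] (b) at (0,0) {};
\node[int] (c) at (.9,0) {};
\draw (-1.6,0) -- (1.6,0);
\draw (a) -- (-.9,.7) node[above] {$\scriptstyle l_{i-1}^+$};
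\draw (b) -- (0,.7) node[above] {$\scriptstyle l_i^0$};
\draw (c) -- (.9,.7) node[above] {$\scriptstyle l_{i+1}^-$};
\end{tikzpicture}
\]
The faces lift to cycles of length $k+1$ that cover all edges of $\Gamma^+$, so \eqref{equ:closed} applies. The monomial of $\Gamma^+$ occurs in $\prod_F\omega_F$ with coefficient $\pm1$.

\subsection{Linear independence}

\begin{lemma}\label{lem:rigid}
An isomorphism between two graphs $\Gamma,\Gamma'\in\cX$ is the identity on the rim and the legs, and it restricts to an automorphism of $\Phi$ with its sockets. In particular $\Gamma$ has no non-trivial automorphisms.
\end{lemma}
\begin{proof}
The hubs are recognized by their valence, $\Phi$ by the distance from the hubs, and the kind of a leaf by its valence. The rim consists of the $5$-valent vertices outside $\Phi$. So the isomorphism induces a symmetry of the rim that preserves the partition by the colors of the central legs. By (C3) this symmetry is the identity. Then all colors are fixed, and hence all legs. An automorphism that fixes all legs also fixes the midpoints, the leaves and their ancestors.
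\end{proof}

\begin{lemma}\label{lem:detect}
Let $\Gamma,\Gamma'\in\cX$. Let $\tilde\Gamma$ be a splitting of $\Gamma$ with $2N$ new edges, and let $\phi\colon\tilde\Gamma\to\Gamma'^+$ be an isomorphism. Then $\tilde\Gamma$ is the splitting $\Gamma^+$, and $\phi$ is induced by an isomorphism $\Gamma\to\Gamma'$.
\end{lemma}
\begin{proof}
We first show that no vertex of $\Phi$ is split. The positive quantity ``valence minus $2$'' is additive when a vertex is split into pieces. All vertices of $\tilde\Gamma$ of valence at least $g^{1/2}$ are pieces of hubs. By comparison with $\Gamma'^+$, there are $Q$ of them, and they account for the entire quantity of the hubs. So no hub is split.

Suppose that no vertex of depth less than $i\leq\rho$ is split. The vertices of $\tilde\Gamma$ at distance $i$ from the set of hubs then comprise one piece of each vertex of depth $i$. Their total valence is the same as in $\Gamma'^+$, hence the same as in $\Gamma$. A proper piece has smaller valence than the whole, so no vertex of depth $i$ is split.

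Thus every $u_i$ is split into three trivalent vertices. The map $\phi$ preserves $\Phi$ and the kinds of leaves. For $k$ even it therefore also preserves the midpoints. It follows that the pieces of the $u_i$ form a cycle with one leg at each vertex, which $\phi$ maps onto the rim of $\Gamma'^+$. Legs of equal color go to legs of equal color.

In $\Gamma'^+$ there are $2N$ pairs of legs of equal color at distance $2$ along the rim. In $\tilde\Gamma$ such a pair comes from adjacent rim vertices of $\Gamma$, and hence from a face. So each of the $2N$ faces is cut exactly once. Each of the $2N$ new edges cuts at least one face, and therefore exactly one. This shows that $\tilde\Gamma=\Gamma^+$.

The new edges of $\Gamma^+$ are the rim edges adjacent to central legs. So $\phi$ preserves them and descends to $\Gamma$.
\end{proof}

By Lemmas \ref{lem:rigid} and \ref{lem:detect} the graph $\Gamma^+$ has no non-trivial automorphisms. So it is non-zero in $\GC_n$ for both parities of $n$. Moreover, the coefficient of $\Gamma'^+$ in $x_\Gamma$ is $\pm1$ if $\Gamma'=\Gamma$, and it is zero if $\Gamma'\not\cong\Gamma$. With Lemma \ref{lem:cocycle} and \eqref{equ:closed} we obtain the following.

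\begin{prop}\label{prop:indep}
The cocycles $x_\Gamma$ of pairwise non-isomorphic graphs $\Gamma\in\cX$ represent linearly independent classes in the kernel of \eqref{equ:map}.
\end{prop}

\subsection{The number of classes}

\begin{lemma}\label{lem:many}
We have $|\cX|\geq(cg)^g$.
\end{lemma}
\begin{proof}
In this proof the hubs are deleted. We first claim that, however some or all of the loose half-edges are matched, a ball of radius $k$ carries at most $g^{1/4}$ half-edges.

If $\rho<2\tau+5$, this holds because $(19\log g)^{k+2}=g^{o(1)}$. Otherwise call the part of a branch of depth at most $\tau$ its top. A top carries $g^{o(1)}$ half-edges, and all vertices outside the tops have valence at most $13$. Between two visits to tops a path takes at least $2(\rho-\tau)$ steps, and $4(\rho-\tau)>k$. So a path of length at most $k$ makes at most two such visits. The ball then carries at most $13^kg^{o(1)}\leq g^{1/4}$ half-edges.

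We have to choose at most $21$ bijections between sets of sizes $m_\alpha\geq g/30$. By \eqref{equ:levels} we have $\sum_\alpha m_\alpha=g-O(g/\log g)$. Hence $\prod_\alpha m_\alpha!\geq(cg)^g$.

Put $s=\lceil g^{1/3}\rceil$. Starting from $\Gamma_0$, go through the half-edges in the source of each bijection in a fixed order. Join each to a partner at distance greater than $k$, and stop when $s$ of them remain. At every step at least half of the free partners are allowed. This gives at least
\[
\prod_\alpha \frac{m_\alpha!}{2^{m_\alpha}s!}\geq(cg)^g
\]
partial matchings of girth greater than $k$.

Complete such a partial matching arbitrarily. Every cycle of length at most $k$ contains one of the at most $21s$ added edges. So at most $21sg^{1/4}$ edges are short. We remove these cycles by switching, in the manner of \cite{ES}.

Let $xy$ be a short added edge. The same bijection has an edge $x'y'$ that is not short and whose ends have distance greater than $k$ from $x$ and $y$. Replace the two edges by $xy'$ and $x'y$. A cycle of length at most $k$ through a new edge would contain an old path from $\{x,y\}$ to $\{x',y'\}$, or an old path from $x'$ to $y'$ avoiding the edge $x'y'$. Both are excluded.

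After at most $21s$ switches we reach an element of $\cX$. It differs from the partial matching in $O(s)$ edges, so it is reached from at most $g^{O(s)}\leq 2^g$ partial matchings.
\end{proof}

\begin{proof}[Proof of \eqref{equ:lower}]
By Lemma \ref{lem:rigid}, an isomorphism class contains at most as many elements of $\cX$ as $\Phi$ with its sockets has automorphisms. A leaf has at most $18L_\rho$ sockets, and a vertex of depth $i$ with $0\leq i<\rho$ has at most $6L_i$ children. So the number of automorphisms is at most
\[
7!\,(18L_\rho)^{3N}\prod_{i=0}^{\rho-1}(6L_i)^{\nu_{i+1}} .
\]
We have $\log(6L_i)\leq 3L_{i+1}$. By \eqref{equ:levels} the logarithm of the last product is at most $9N\sum_{i<\rho}2^{i-\rho}\leq 9N$. The whole expression is therefore at most $(CL_\rho)^g$. By Lemma \ref{lem:many} the set $\cX$ contains at least $(cg/L_\rho)^g$ pairwise non-isomorphic graphs, and Proposition \ref{prop:indep} applies.
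\end{proof}

This completes the proof of Theorem \ref{thm:size}.

\subsection{The proof of Corollary \ref{cor:threshold}}
For $i=i(g)$ we have $L_i(g)\to\infty$ if and only if $\log^*g-i\to\infty$. If $2\log^*g-k\to\infty$, then $L_{\rho+1}(g)\to\infty$, and \eqref{equ:upper} gives $E_k(g)=(o(g))^g$. Otherwise there is a sequence of $g$ along which $k\geq5$ and $L_\rho(g)$ is bounded. Along it, \eqref{equ:lower} shows that $E_k(g)^{1/g}/g$ is bounded away from zero. This proves (1).

For (2), take $A$ so large that $3\leq k\leq2\log^*g-A$ forces $L_{\rho+1}(g)\geq36C$, with $C$ as in \eqref{equ:upper}. Then $E_k(g)\leq(g/36)^g$. Increasing $A$ also forces $g$ to be large. Since $2\pi e<18$, we then have $|\chi(\GC_{n,g})|\geq(g/18)^g$ for even $g$ by \eqref{equ:bor}. The remaining assertions follow from $|\chi(\GC_{n,g})|\leq\dim H(\GC_{n,g})$ and $|\chi(\GC_{n,g})-\chi(\GC_{n,g}^{>k})|\leq E_k(g)$. \qed

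\end{document}
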